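\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[a4paper,margin=29mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks[2]

\title[Optimal lower bounds for the Bergman distance]{Optimal lower bounds for the Bergman distance on hyperconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^n$ be a bounded hyperconvex domain on which a negative plurisubharmonic exhaustion function decays at the rate $\exp[-\eta(\log(1/\delta_\Omega))]$. Chen and Xiong recently bounded the Bergman distance from below in terms of the inverse function $\vartheta$ of $\eta$. We show that for $n=1$ the function $\vartheta(s)$ may essentially be replaced by $\vartheta(s)/s$. In particular, the Bergman distance of a planar domain with positive hyperconvexity index grows at least like $\log(1/\delta_\Omega)$. For concave $\eta$ of slope less than one, we prove that the new bound is optimal in the plane and that the bound of Chen and Xiong is optimal in every dimension $n\ge2$. We also construct, for each $n\ge3$, a smoothly bounded pseudoconvex domain on which B\l ocki's bound $\log(1/\delta_\Omega)/\log\log(1/\delta_\Omega)$ is attained. This answers a question of Diederich and Ohsawa in the negative.
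\end{abstract}
\maketitle

\section{Introduction}

Let $K_\Omega(z,w)$ be the Bergman kernel of a bounded domain $\Omega\subset\C^n$, and let $K_\Omega(z)$ be its restriction to the diagonal. We normalize the Bergman metric by
\[
\beta_\Omega(z;X)^2=\sum_{j,k=1}^n\frac{\partial^2\log K_\Omega(z)}{\partial z_j\partial\bar z_k}X_j\overline{X_k}
\]
and write $d_{B,\Omega}$ for its distance function. The Euclidean distance to the boundary is denoted by $\delta_\Omega$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ indicate inequalities up to positive constant factors.

Bounded hyperconvex domains are Bergman complete (cf. \cite{BP98,Herbort99}), and one would like to know how fast $d_{B,\Omega}(z_0,z)$ grows as $z\to\partial\Omega$. For smoothly bounded pseudoconvex domains, Diederich and Ohsawa \cite{DO95} found the lower bound $\log\log(1/\delta_\Omega(z))$. They asked whether
\begin{equation}\label{eq:log}
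d_{B,\Omega}(z_0,z)\gtrsim\log\frac1{\delta_\Omega(z)},
\end{equation}
as in the strongly pseudoconvex case. B\l ocki \cite{B05} proved
\begin{equation}\label{eq:Blocki}
d_{B,\Omega}(z_0,z)\gtrsim\frac{\log(1/\delta_\Omega(z))}{\log\log(1/\delta_\Omega(z))}
\end{equation}
for bounded pseudoconvex domains with $C^2$ boundary. Chen \cite{C17} extended \eqref{eq:Blocki} to domains of positive hyperconvexity index, that is, to domains with a negative plurisubharmonic exhaustion function $u$ such that $-u\lesssim\delta_\Omega^\alpha$ for some $\alpha>0$.

Following a partial result in \cite{CZ22}, Chen and Xiong \cite{CX26} dealt with every rate of decay. Their hypothesis is that such an exhaustion function satisfies
\begin{equation}\label{eq:assumption}
-u(z)\lesssim\exp\left[-\eta\left(\log\frac1{\delta_\Omega(z)}\right)\right]
\end{equation}
near $\partial\Omega$, where $\eta:[t_0,\infty)\to(0,\infty)$ is nondecreasing and unbounded, and $t_0\ge1$. Put
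\[
\vartheta(s)=\sup\bigl(\{t_0\}\cup\{t\ge t_0:\eta(t)\le s\}\bigr).
\]
To a nondecreasing function $h\ge0$ on $[1,\infty)$ we attach a sequence and its counting function:
\begin{equation}\label{eq:recurrence}
\tau_0=1,\qquad\tau_{k+1}=\tau_k+\log(2+h(\tau_k)),\qquad N_h(s)=\max\{k:\tau_k\le s\}.
\end{equation}
Up to an immaterial change of constants in the recurrence (see Lemma~\ref{lem:counting}), the main theorem of \cite{CX26} says that
\begin{equation}\label{eq:CX}
d_{B,\Omega}(z_0,z)\gtrsim N_\vartheta\left(\eta\left(\log\frac1{\delta_\Omega(z)}\right)\right),\qquad z\to\partial\Omega.
\end{equation}
For linear $\eta$ this is \eqref{eq:Blocki}. Chen and Xiong suggested that \eqref{eq:CX} might be optimal, and they left the determination of the optimal bound open.

For planar domains, Chen \cite{C21} obtained \eqref{eq:log} under a strong capacity density condition on the boundary, and \eqref{eq:Blocki} under a weak one. Xiong and Zheng \cite{XZ23} computed the growth of the Bergman distance on two families of Zalcman domains (see also \cite{Z26}). One of these families has the growth in \eqref{eq:Blocki}, and they asked for nontrivial examples in higher dimensions.

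We show that \eqref{eq:CX} can be improved when $n=1$, and only then. The improvement is expressed through the function
\[
\vartheta_*(s)=\sup_{1\le\sigma\le s}\frac{\vartheta(\sigma)}{\sigma},\qquad s\ge1.
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C$ be a bounded hyperconvex domain and let $z_0\in\Omega$.
\begin{enumerate}
\item If a negative subharmonic exhaustion function satisfies \eqref{eq:assumption}, then
\begin{equation}\label{eq:main}
d_{B,\Omega}(z_0,z)\gtrsim N_{\vartheta_*}\left(\eta\left(\log\frac1{\delta_\Omega(z)}\right)\right),\qquad z\to\partial\Omega.
\end{equation}
\item Let $G$ be the positive Green function of $\Omega$, and put $S=\log(1/G(z,z_0))$ and $T=\log(1/\delta_\Omega(z))$. With no decay assumption,
\begin{equation}\label{eq:pointwise}
d_{B,\Omega}(z_0,z)\gtrsim\frac{S}{\log(2+T/S)},\qquad z\to\partial\Omega.
\end{equation}
\end{enumerate}
\end{theorem}

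Since $\vartheta_*\le\vartheta$, the bound \eqref{eq:main} is never weaker than \eqref{eq:CX}. It is of strictly higher order when $\eta$ is linear or nearly linear; see Table~\ref{tab:bounds}.

\begin{corollary}\label{cor:integral}
In the situation of Theorem~\ref{thm:main}(1),
\[
d_{B,\Omega}(z_0,z)\gtrsim\int_1^{\eta(\log(1/\delta_\Omega(z)))}\frac{\mathrm ds}{\log(2+\vartheta_*(s))},\qquad z\to\partial\Omega.
\]
In particular, \eqref{eq:log} holds on every bounded planar domain of positive hyperconvexity index.
\end{corollary}

The weak density condition of \cite{C21} implies that the hyperconvexity index is positive, by a theorem of Carleson and Totik \cite{CT04}. So that condition already gives \eqref{eq:log}. The corollary also shows that the example of \cite{XZ23} with the growth \eqref{eq:Blocki} has index zero.

The proof of \eqref{eq:CX} limits how much the exhaustion function can decrease in one step of bounded Bergman length. We estimate all the steps together. In the plane, a step in which the Green function drops by a large factor $L$ must cross a family of closed level curves of modulus comparable to $L$. These families are disjoint and all separate $z$ from $z_0$, so their moduli add up to $O(\log(1/\delta_\Omega(z)))$.

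Neither \eqref{eq:main}, nor \eqref{eq:CX} for $n\ge2$, admits further improvement.

\begin{theorem}\label{thm:optimal}
Let $\eta:[0,\infty)\to[0,\infty)$ be concave, increasing and unbounded, with $\eta(t)\le\alpha t$ for some $\alpha<1$, and take $t_0=1$. For every $n\ge1$ there are a bounded hyperconvex domain $\Omega\subset\C^n$, a continuous negative plurisubharmonic exhaustion function satisfying \eqref{eq:assumption}, and points $z_k\to\partial\Omega$ such that
\[
d_{B,\Omega}(z_0,z_k)\lesssim N_h\left(\eta\left(\log\frac1{\delta_\Omega(z_k)}\right)\right),
\qquad h=\begin{cases}\vartheta_*,&n=1,\\ \vartheta,&n\ge2.\end{cases}
\]
\end{theorem}

In dimension at least three, smoothness of the boundary does not help either.

\begin{theorem}\label{thm:smooth}
For every $n\ge3$ there are a bounded domain $\Omega\subset\C^n$ with a $C^\infty$ plurisubharmonic defining function, and a curve in $\Omega$ converging to a boundary point, along which
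\[
d_{B,\Omega}(z_0,z)\asymp\frac{\log(1/\delta_\Omega(z))}{\log\log(1/\delta_\Omega(z))}.
\]
Thus \eqref{eq:Blocki} is sharp for smoothly bounded pseudoconvex domains, and \eqref{eq:log} fails.
\end{theorem}

The curve lies on a chain of analytic discs. Smooth plurisubharmonic functions tailored to a sequence of discs were used by Forn\ae ss and Lee \cite{FL09} to make the Kobayashi metric small in the normal direction, and by Edigarian \cite{E26} to produce a smooth pseudoconvex domain that is not Kobayashi complete. An analytic disc by itself gives no upper bound for the Bergman distance. We obtain one from the Bergman area of the disc, which can be controlled from its boundary circle.

We do not know whether \eqref{eq:log} holds on all smoothly bounded pseudoconvex domains in $\C^2$.

\section{A length--area estimate for Green level curves}\label{sec:Green}

In this section $\Omega\subset\C$ is bounded and hyperconvex. Its Green function $G(z,w)=-\log|z-w|+O(1)$ is positive and symmetric, and $G(\cdot,w)$ tends to zero at $\partial\Omega$. By the maximum principle, each set $\{G(\cdot,w)>c\}$ is connected. We use the following theorem of B\l ocki \cite{B05}: there is an absolute constant $c_0>0$ such that
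\begin{equation}\label{eq:separation}
\{G(\cdot,z)>1\}\cap\{G(\cdot,w)>1\}=\emptyset\quad\Longrightarrow\quad d_{B,\Omega}(z,w)\ge c_0.
\end{equation}

\begin{lemma}\label{lem:chain}
For each $z\in\Omega$ there are points $z_1,\dots,z_m=z$ of $\Omega$ such that $1\le m\lesssim1+d_{B,\Omega}(z_0,z)$ and $G(z_{i-1},z_i)>1$ for $1\le i\le m$.
\end{lemma}

\begin{proof}
Divide a nearly minimizing curve from $z_0$ to $z$ into arcs of length at most $c_0/2$. If $a,b$ are the endpoints of one arc, \eqref{eq:separation} provides a point $x$ with $G(x,a)>1$ and $G(x,b)>1$. Insert $x$ between $a$ and $b$, and use the symmetry of $G$.
\end{proof}

Fix $A\ge1$ and $s_0\ge1$, and put
\[
v=\log\frac{A}{G(\cdot,z_0)}.
\]
The next estimate is obtained by the classical length--area method (cf. \cite{Ahlfors}).

\begin{proposition}\label{prop:key}
Suppose that $v(z)>s_0$, and let $m$ be as in Lemma~\ref{lem:chain}. Then $(s_0,v(z))$ has a partition into at most $m$ intervals with the following property. Let $b(s)$ be the right endpoint of the interval containing $s$. For each $\sigma\in(s_0,v(z)]$ there is $\zeta\in\Omega$ with $v(\zeta)=\sigma$ and
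\begin{equation}\label{eq:key}
\int_{s_0}^\sigma e^{b(s)-s}\dd s\le C\left(m+\log\frac{e\diam\Omega}{\delta_\Omega(\zeta)}\right).
\end{equation}
For $\sigma=v(z)$ one may take $\zeta=z$. The constant $C$ does not depend on $z$ or $\sigma$.
\end{proposition}

\begin{proof}
The set $W_s=\{v\le s\}$ is compact and connected, and contains $z_0$. For $s_0<s<v(z)$, let $V_s$ be the component of $\widehat\C\setminus W_s$ that contains $z$. The sets $V_s$ decrease as $s$ increases. None of them is contained in $\Omega$, for otherwise $G(\cdot,z_0)$ would be harmonic on $V_s$ with constant boundary values. Apart from countably many $s$, which we ignore, $s$ is a regular value of $v$. Then $\gamma_s=\partial V_s$ is a single analytic Jordan curve, because $W_s$ is connected.

Let $i(s)\in\{1,\dots,m\}$ be the least index with $z_{i(s)}\in V_s$. This function is nondecreasing, and its level sets form our partition. Fix $s$, and write $i=i(s)$ and $G_i=G(\cdot,z_i)$. We have $v(z_i)>s'$ for all $s'$ with $i(s')=i$, so that $v(z_i)\ge b(s)$. The connected set $\{G_i>1\}$ contains both $z_{i-1}\notin V_s$ and $z_i\in V_s$. Hence it meets $\gamma_s$.

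The function $\min\{e^{-v},e^{-s}\}$ is superharmonic and vanishes on $\partial\Omega$. Its Riesz measure is $(2\pi)^{-1}e^{-s}|\nabla v|\dd\ell$ on $\{v=s\}$, where $\mathrm d\ell$ is arc length. Evaluating its Riesz representation at $z_i$ gives
\[
\int_{\gamma_s}G_i\,|\nabla v|\dd\ell\le2\pi e^{s-v(z_i)}\le2\pi e^{s-b(s)}.
\]
Put $\gamma_s'=\gamma_s\cap\{G_i>1/2\}$. By the Cauchy--Schwarz inequality, every Borel function $\varrho\ge0$ with $\int_{\gamma_s'}\varrho\dd\ell\ge1$ satisfies
\begin{equation}\label{eq:CS}
e^{b(s)-s}\le4\pi\int_{\{v=s\}}\frac{\varrho^2}{|\nabla v|}\dd\ell.
\end{equation}
We exhibit such a function in two cases.

Suppose first that $\gamma_s'\ne\gamma_s$. Then $\gamma_s'$ contains an arc on which $G_i$ runs from $1/2$ to $1$, and we may take
\[
\varrho_i=2|\nabla G_i|\,\mathbf 1_{\{1/2<G_i<1\}}.
\]
The flux of $G_i$ through each regular level set is $2\pi$, so $\int_\Omega\varrho_i^2=4\pi$.

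Suppose next that $\gamma_s'=\gamma_s$ and $s<\sigma$. Choose $\zeta\in\partial V_\sigma$ if $\sigma<v(z)$, and $\zeta=z$ otherwise. Then $v(\zeta)=\sigma$ and $\zeta\in V_s$ for all $s<\sigma$. Put
\[
\varrho_0(x)=\frac{C_0}{\delta_\Omega(\zeta)+|x-\zeta|},\qquad\text{so that}\qquad\int_\Omega\varrho_0^2\le2\pi C_0^2\log\frac{e\diam\Omega}{\delta_\Omega(\zeta)}.
\]
If $V_s$ is bounded, let $R=\max_{x\in\gamma_s}|x-\zeta|$. Then $R\ge\delta_\Omega(\zeta)$, since $V_s\not\subset\Omega$. The curve $\gamma_s$ surrounds $\zeta$ and so has length at least $R$, while $\varrho_0\ge C_0/(2R)$ on it. If $V_s$ is unbounded, then $\gamma_s$ surrounds $W_{s_0}$ and has length at least $\diam W_{s_0}$, while $\varrho_0\ge C_0/(2\diam\Omega)$. In both cases $\int_{\gamma_s}\varrho_0\dd\ell\ge1$ for a suitable fixed $C_0$.

Consequently \eqref{eq:CS} holds for almost all $s\in(s_0,\sigma)$ with the single function $\varrho^2=\sum_{i=0}^m\varrho_i^2$. Integrating in $s$ and using the coarea formula, we get \eqref{eq:key}.
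\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The distance $d_{B,\Omega}(z_0,z)$ is bounded below near $\partial\Omega$. It is therefore enough to prove the two lower bounds for $m$.

(1) By the maximum principle, $G(\cdot,z_0)\lesssim-u$ outside a small disc around $z_0$. So we can fix $A$ and $s_0$ such that, on $\{v>s_0\}$, we have $\log(1/\delta_\Omega)\ge t_0$ and $\eta(\log(1/\delta_\Omega))\le v$. The point $\zeta$ in \eqref{eq:key} then has $\log(1/\delta_\Omega(\zeta))\le\vartheta(\sigma)$, whence
\begin{equation}\label{eq:key2}
\int_{s_0}^\sigma e^{b(s)-s}\dd s\lesssim m+\vartheta(\sigma).
\end{equation}
Let $\{\tau_k\}$ be the sequence \eqref{eq:recurrence} for $h=\vartheta_*$, and let $N$ be the right-hand side of \eqref{eq:main}. Thus $\tau_N\le v(z)$. Fix an integer $M$, to be chosen below. Call $k\in\{1,\dots,N\}$ \emph{interior} if $[\tau_{k-1},\tau_{k+M}]$ lies in one interval of the partition. Each endpoint of the partition belongs to $[\tau_{k-1},\tau_{k+M}]$ for at most $M+2$ values of $k$. Hence at most $(M+2)(m+1)+O(1)$ indices are not interior.

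For $j\ge1$, let $\nu_j$ be the number of interior $k$ with
\[
2^j\le2+\vartheta_*(\tau_k)<2^{j+1}.
\]
For such $k$ and $s\in[\tau_{k-1},\tau_k]$, monotonicity of $\vartheta_*$ gives $b(s)-s\ge\tau_{k+M}-\tau_k\ge Mj\log2$. Moreover, $\tau_k-\tau_{k-1}\ge\log2$ and $\tau_k\le1+N(j+1)\log2$, so that
\[
\vartheta(\tau_k)\le\tau_k\vartheta_*(\tau_k)\lesssim Nj2^j.
\]
Apply \eqref{eq:key2} with $\sigma=\tau_k$ for the largest such $k$. This gives
\[
\nu_j2^{Mj}\le C(m+N)j2^j,
\]
where $C$ is independent of $M$. Choose $M$ so that $C\sum_{j\ge1}j2^{(1-M)j}\le1/2$. Then
\[
N\le(M+2)(m+1)+O(1)+\tfrac12(m+N),
\]
that is, $N\lesssim m$.

(2) Take $A=s_0=1$ and $\sigma=v(z)=S\ge2$. An interval $I$ of the partition contributes $e^{|I|}-1$ to the integral in \eqref{eq:key}. Jensen's inequality therefore yields $e^{(S-1)/m}\lesssim1+T/m$. For $x=S/(2m)$ it follows that
\[
e^x\lesssim(1+2x)(1+T/S)\lesssim e^{x/2}(1+T/S).
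\]
Thus $x\lesssim\log(2+T/S)$, which proves \eqref{eq:pointwise}.
\end{proof}

\section{Integral estimates}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
Since $h$ is nondecreasing, the integral of $1/\log(2+h)$ over $[\tau_k,\tau_{k+1}]$ is at most one. Hence
\[
\int_1^s\frac{\mathrm d\sigma}{\log(2+h(\sigma))}\le N_h(s)+1,
\]
and the first assertion follows from \eqref{eq:main}. If $\eta(t)=\alpha t$, then $\vartheta_*$ is bounded, and we obtain \eqref{eq:log}.
\end{proof}

The next lemma shows that constant factors in the recurrence do not affect the order of $N_h$.

\begin{lemma}\label{lem:counting}
Let $\Lambda$ be a positive nondecreasing function. Let $\{\sigma_k\}$ and $\{\tau_k\}$ be positive sequences with
\[
\sigma_{k+1}-\sigma_k\ge c\Lambda(\sigma_k),\qquad\tau_{k+1}-\tau_k\le C\Lambda(\tau_k).
\]
For each $a\in(0,1]$ there are integers $M,k_0$ such that $a\sigma_{Mk+k_0}\ge\tau_k$ for all $k$. In particular, if $\Lambda=\log(2+h)$, then $N_h(a\sigma_k)\gtrsim k$ for large $k$.
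\end{lemma}

\begin{proof}
Since $\sigma_k\to\infty$, we can choose $k_0$ with $a\sigma_{k_0}\ge\tau_0$. Take $M\ge C/(ac)$. If $a\sigma_j\ge\tau_i$, then
\[
a\sigma_{j+M}\ge a\sigma_j+aMc\Lambda(\sigma_j)\ge\tau_i+C\Lambda(\tau_i)\ge\tau_{i+1}.
\]
The lemma follows by induction.
\end{proof}

Table~\ref{tab:bounds} lists the orders of the right-hand sides of \eqref{eq:main} and \eqref{eq:CX} in some examples. In each of them, consecutive increments of $\{\tau_k\}$ are comparable, so $N_h$ is comparable to the integral above. Each $\eta$ meets the assumptions of Theorem~\ref{thm:optimal} after a bounded modification. All the entries are therefore optimal.

\begin{table}[ht]
\centering
\caption{Optimal lower bounds, with $T=\log(1/\delta_\Omega)$.}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
$\eta(t)$ & Parameters & $n=1$ & $n\ge2$\\
\midrule
$\alpha t$ & $0<\alpha<1$ & $T$ & $T/\log T$\\
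$t/(\log t)^\beta$ & $\beta>0$ & $T/((\log T)^\beta\log\log T)$ & $T/(\log T)^{\beta+1}$\\
$t^\theta$ & $0<\theta<1$ & $T^\theta/\log T$ & $T^\theta/\log T$\\
$(\log t)^\beta$ & $\beta>1$ & $(\log T)^{\beta-1}$ & $(\log T)^{\beta-1}$\\
$\alpha\log t$ & $\alpha>0$ & $\log\log T$ & $\log\log T$\\
\bottomrule
\end{tabular}
\end{table}

\section{Bergman area and the diameter of analytic curves}

All our upper bounds rest on two lemmas. The first is a version of a familiar argument of Sibony \cite{S81} and Catlin \cite{Catlin89}. It uses H\"ormander's estimate in the following form (cf. \cite{H65,B05}). Let $\varphi$ be plurisubharmonic on a bounded pseudoconvex domain, and let $\omega$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\omega\wedge\omega\le H\,i\partial\bar\partial\varphi$, where $H\ge0$ is bounded. Then $\bar\partial F=\omega$ has a solution with $\int|F|^2e^{-\varphi}\le\int He^{-\varphi}$.

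\begin{lemma}\label{lem:kernel}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain. Let $U\subset\C^n$ be open, let $E\subset U$ be compact, and let $\Phi:U\to\Omega$ be holomorphic and injective. Suppose that $\psi$ is smooth and plurisubharmonic on $\Omega$, that $0\le\psi\le M$, and that $\psi\circ\Phi-|\zeta|^2$ is plurisubharmonic on $U$. Then
\[
K_\Omega(\Phi(\zeta))\,|\det\Phi'(\zeta)|^2\asymp1,\qquad\zeta\in E,
\]
with constants depending only on $U$, $E$ and $M$.
\end{lemma}

\begin{proof}
Choose $R>0$ with $B(a,2R)\subset U$ for all $a\in E$, and fix $a\in E$. The upper bound follows by comparing $\Omega$ with $\Phi(B(a,R))$.

Let $\chi\in C_0^\infty(B(a,R))$ be a cut-off function equal to one on $B(a,R/2)$, and put $\kappa=\chi\log(|\zeta-a|/R)\le0$. There is $A=A(n,R)$ such that $\kappa+A|\zeta|^2$ is plurisubharmonic. Transplant $\chi$ and $\kappa$ to $\Omega$ by $\Phi$ and extend them by zero. Then
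\[
\varphi=2n\kappa+(2nA+1)\psi
\]
is plurisubharmonic and bounded above on $\Omega$, and $\varphi\circ\Phi-|\zeta|^2$ is plurisubharmonic on $U$.

Put $J=\det(\Phi^{-1})'$. Apply H\"ormander's estimate to $\omega=J\bar\partial\chi$, with $H$ equal to $C|J|^2$ on the support of $\bar\partial\chi$ and zero elsewhere. We get a solution $F$ with $\int_\Omega|F|^2e^{-\varphi}\lesssim1$. It is holomorphic near $\Phi(a)$, where $e^{-\varphi}$ is not integrable, so $F(\Phi(a))=0$. The holomorphic function $\chi J-F$ has norm $\lesssim1$ and takes the value $1/\det\Phi'(a)$ at $\Phi(a)$. This gives the lower bound.
\end{proof}

Let $f$ map a disc $D(a,R)$ holomorphically into $\Omega$. Cauchy's inequality for the $L^2$-valued function $\zeta\mapsto K_\Omega(f(\zeta),\cdot)$ gives
\begin{equation}\label{eq:Cauchy}
\beta_\Omega(f(a);f'(a))^2\le\frac{\sup K_\Omega\circ f}{R^2K_\Omega(f(a))}.
\end{equation}
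The second lemma requires such control of the kernel only near the boundary of a curve. Its proof is the intrinsic form of Lelong's monotonicity argument.

\begin{lemma}\label{lem:diameter}
Let $\Sigma=\{R_1\le|\zeta|\le R_2\}\subset\C$, where $R_2>0$ and $0\le2R_1\le R_2$. For $R_j>0$, call $\{0.9R_j\le|\zeta|\le1.1R_j\}$ a collar of $\Sigma$. Let $f$ be a holomorphic immersion of a neighborhood of $\Sigma$ and its collars into a bounded domain $\Omega\subset\C^n$. Suppose that on each collar
\[
\max K_\Omega\circ f\le M\min K_\Omega\circ f.
\]
Then the Bergman diameter of $f(\Sigma)$ is bounded by a constant depending only on $M$.
\end{lemma}

\begin{proof}
Give $\Sigma$ the metric $f^*\beta_\Omega$, and let $\mathcal A$ denote its area measure. By \eqref{eq:Cauchy}, each boundary circle has bounded length. Take a smooth cut-off function $\chi\ge0$, equal to one on $\Sigma$ and supported in the interior of the union of $\Sigma$ and its collars, with $\int|\Delta\chi|$ bounded by an absolute constant. The integral of $\Delta\chi$ over each collar is zero. Hence
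\begin{equation}\label{eq:area}
4\mathcal A(\Sigma)\le\int\chi\,\Delta\log K_\Omega\circ f=\int(\log K_\Omega\circ f)\,\Delta\chi\lesssim\log M.
\end{equation}

Let $p\in\Sigma$ have intrinsic distance greater than one from $\partial\Sigma$, and let $d$ be the intrinsic distance from $p$. We claim that
\begin{equation}\label{eq:ball}
\mathcal A(\{d<1\})\ge\pi\sin^21>2.
\end{equation}
Kobayashi's embedding into projective Hilbert space is isometric \cite{K59}. Therefore the Fubini--Study distance
\[
\theta=\arccos\frac{|K_\Omega(f,f(p))|}{\sqrt{K_\Omega(f)K_\Omega(f(p))}}
\]
is $1$-Lipschitz on $\Sigma$, and $\theta\le d$. On $\{d\le1\}$ the function $q=-2\log\cos\theta$ is smooth, and it differs from $\log K_\Omega\circ f$ by a harmonic function. In the metric $f^*\beta_\Omega$ we thus have $\Delta q=4$ and $|\nabla q|\le2\tan d$. For $0<\varepsilon<1$, multiply the equation $\Delta q=4$ by the Lipschitz function
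\[
\phi=\frac1{\sin^2\max\{d,\varepsilon\}}-\frac1{\sin^21}
\]
and integrate by parts on $\{d<1\}$. This gives
\[
4\int_{\{d<1\}}\phi\dd\mathcal A\le\int_{\{d<1\}}|\nabla\phi|\,|\nabla q|\dd\mathcal A\le4\int_{\{\varepsilon\le d<1\}}\frac{\mathrm d\mathcal A}{\sin^2d}.
\]
In other words, $\mathcal A(\{d<\varepsilon\})/\sin^2\varepsilon\le\mathcal A(\{d<1\})/\sin^21$. Letting $\varepsilon\to0$ proves \eqref{eq:ball}.

Consider a shortest path from a point of $\Sigma$ to $\partial\Sigma$, or between the two boundary circles, and let $\ell$ be its length. Its points at arc length $2,4,6,\dots$, up to $\ell-2$, have distance at least two from $\partial\Sigma$ and from one another. By \eqref{eq:ball}, $\ell\le\mathcal A(\Sigma)+4$. Together with \eqref{eq:area} and the bound for the boundary circles, this proves the lemma.
\end{proof}

\section{Zalcman domains attaining the planar bound}\label{sec:Zalcman}

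We use a variant of the domains studied in \cite{XZ23}. Let $1/100\ge r_1>r_2>\cdots$, and assume that the numbers $L_k=\log(r_k/r_{k+1})$ all exceed a large absolute constant. Put $a_k=r_k$ for odd $k$ and $a_k=ir_k$ for even $k$, and define
\[
e_k(z)=\frac{a_k+z}{a_k-z},\qquad Z=\left\{0<|z|<1:\tfrac12<|e_k(z)|<2\text{ for all }k\right\}.
\]
Thus $Z$ is the punctured unit disc minus the closed discs with centers $\pm5a_k/3$ and radius $4r_k/3$. These two holes lie in $\{r_k/3\le|z|\le3r_k\}$. Let $G$ be the Green function of $Z$ with pole at $1/2$, and put
\[
Z_k=\{z\in Z:10r_{k+1}\le|z|\le10r_k\}.
\]
Given $\sigma_1$, define a sequence by
\begin{equation}\label{eq:sigma}
\sigma_{k+1}=\sigma_k+\log(L_k/5).
\end{equation}

\begin{lemma}\label{lem:Zalcman}
The domain $Z$ is hyperconvex, and
\begin{equation}\label{eq:Green-decay}
G(z)\lesssim e^{-\sigma_k}\frac{\delta_Z(z)}{|z|},\qquad z\in Z_k.
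\end{equation}
Moreover, $K_Z(ia_k)\asymp r_k^{-2}$ and $d_{B,Z}(1/2,ia_k)\lesssim k$.
\end{lemma}

\begin{proof}
Let $m_k$ be the supremum of $G$ on $Z\cap\{|z|\le10r_k\}$, and put $c=5a_{k+1}/3$. On $Z\cap D(c,r_k)$ the function $G$ is bounded, and it tends to zero at all points of $\partial Z$ except possibly the origin. The extended maximum principle gives
\[
G(z)\le m_k\frac{\log(3|z-c|/(4r_{k+1}))}{\log(3r_k/(4r_{k+1}))}.
\]
Hence $m_{k+1}\le5m_k/L_k$, and so $m_k\lesssim e^{-\sigma_k}\to0$. In particular, $Z$ is hyperconvex.

We have proved \eqref{eq:Green-decay} for points with $\delta_Z(z)\ge|z|/2$. For any other $z\in Z_k$, the nearest boundary point lies on a hole with center $c=\pm5a_k/3$, and $|z|\asymp r_k$. If $|z-c|\ge8r_k$, then $\delta_Z(z)\gtrsim|z|$ and we are done again. Otherwise the same comparison on $Z\cap D(c,8r_k)$ gives $G(z)\lesssim m_k\delta_Z(z)/r_k$. This proves \eqref{eq:Green-decay}.

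Now apply Lemma~\ref{lem:kernel} to $\Phi(\zeta)=a_k\zeta$ on
\[
U=\left\{\tfrac18<|\zeta|<8,\ \tfrac12<\left|\tfrac{1+\zeta}{1-\zeta}\right|<2\right\},
\]
with $\psi$ a large fixed multiple of $|e_k|^2$. We find that $K_Z(a_k\zeta)\asymp r_k^{-2}$ on compact subsets of $U$, uniformly in $k$. By \eqref{eq:Cauchy}, the segment from $4ia_k$ to $ia_k/4$ has bounded Bergman length. By Lemma~\ref{lem:diameter}, the annulus $\{4r_{k+1}\le|z|\le r_k/4\}$ has bounded Bergman diameter. The last assertion follows.
\end{proof}

Let $\eta$ be as in Theorem~\ref{thm:optimal}. By concavity, $\vartheta=\eta^{-1}$ on $[1,\infty)$, the function $\vartheta_*(s)=\vartheta(s)/s$ is nondecreasing, and
\begin{equation}\label{eq:concave}
\eta(t+t')\le\eta(t)+t',\qquad\eta(at)\ge a\eta(t)\qquad(t,t'\ge0,\ 0\le a\le1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:optimal} for $n=1$]
If $\vartheta_*$ is bounded, then $\eta(t)\asymp t$ and $N_{\vartheta_*}(s)\asymp s$ for large $t$ and $s$, so the unit disc is an example. Suppose that $\vartheta_*\to\infty$. Take $\sigma_0$ large and $\sigma_1=\sigma_0+1$. Define $r_k$ and $\sigma_k$ successively by $r_k=e^{-\vartheta(\sigma_{k-1})}$ and \eqref{eq:sigma}. Then
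\[
L_k=\vartheta(\sigma_k)-\vartheta(\sigma_{k-1})\ge(\sigma_k-\sigma_{k-1})\vartheta_*(\sigma_k).
\]
By induction, $L_k\ge\vartheta_*(\sigma_k)$ is as large as required, and
\begin{equation}\label{eq:planar-growth}
\sigma_{k+1}-\sigma_k\ge\tfrac12\log(2+\vartheta_*(\sigma_k))\ge1.
\end{equation}

Put $u=\max\{-G,-1\}$. For $z\in Z_k$ we have $\delta_Z(z)\le|z|$ and $\log(1/|z|)\le\vartheta(\sigma_k)$, so \eqref{eq:concave} gives
\[
\eta\left(\log\frac1{\delta_Z(z)}\right)\le\sigma_k+\log\frac{|z|}{\delta_Z(z)}.
\]
By \eqref{eq:Green-decay}, $u$ satisfies \eqref{eq:assumption} on the sets $Z_k$, uniformly in $k$. Near the unit circle it does so because $G\lesssim\delta_Z$.

Finally, let $z_k=ia_{k+1}$. Then $\delta_Z(z_k)\le r_{k+1}$, so $\eta(\log(1/\delta_Z(z_k)))\ge\sigma_k$. Lemma~\ref{lem:Zalcman}, \eqref{eq:planar-growth} and Lemma~\ref{lem:counting} give $d_{B,Z}(1/2,z_k)\lesssim k\lesssim N_{\vartheta_*}(\sigma_k)$.
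\end{proof}

\section{An embedding of a product domain in $\C^2$}

The annuli of $Z$ are nested, so that $\log(1/r_k)$ contains the sum of all the earlier moduli. We remove this accumulation by embedding $Z\times\D$ in $\C^2$ along a staircase. The Bergman distance is unchanged, while the boundary distance on $Z_k$ is governed by $L_k$ alone. Define holomorphic functions on $Z$ by
\[
f_1=\sum_{j\text{ odd}}(1+e_j),\qquad f_2=1+\sum_{j\text{ even}}(1+e_j).
\]

\begin{lemma}\label{lem:embedding}
Suppose that $L_{k-1}=L_k$ for all even $k$ and that $\inf L_k$ is large enough. Then $(z,t)\mapsto(f_1(z),f_2(z)+t/4)$ is injective on $Z\times\D$, and
\begin{equation}\label{eq:derivative}
|zf_1'(z)|\asymp\sum_{j\text{ odd}}\frac{r_j|z|}{(r_j+|z|)^2},\qquad z\in Z.
\end{equation}
\end{lemma}

\begin{proof}
In this proof the implicit constants are absolute, and $o(1)$ tends to zero uniformly as $\inf L_k\to\infty$. On $Z$ the numbers $|a_j+z|$ and $|a_j-z|$ are comparable, so both are comparable to $r_j+|z|$. Hence $|e_j-1|\lesssim|z|/r_j$ and $|e_j+1|\lesssim r_j/|z|$. Put
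\[
S_k=\{z\in Z:r_kr_{k+1}\le|z|^2\le r_{k-1}r_k\},
\]
omitting the upper bound when $k=1$. On $S_k$ we have
\begin{equation}\label{eq:staircase}
(f_1,f_2)=\begin{cases}(k+e_k,\,k)+o(1),&k\text{ odd},\\(k,\,k+e_k)+o(1),&k\text{ even}.\end{cases}
\end{equation}

Fix an even $k$, write $L=L_{k-1}=L_k$, and put $S=S_{k-1}\cup S_k\cup S_{k+1}$. The formula $f_2=k+e_k+o(1)$ holds on all of $S$. For $z,z'\in S$,
\[
\frac{f_1(z)-f_1(z')}{z-z'}=2\sum_{j\text{ odd}}Q_j,\qquad Q_j=\frac{a_j}{(a_j-z)(a_j-z')},
\]
where the left-hand side means $f_1'(z)$ if $z=z'$. For $j\le k-3$ we have $|Q_j|\lesssim1/r_j$, whereas $|Q_{k-1}|\gtrsim1/r_{k-2}$. For $j\ge k+3$ we have $|Q_j|\lesssim r_j/|zz'|$, whereas $|Q_{k+1}|\gtrsim r_{k+2}/|zz'|$. Thus only $Q_{k-1}$ and $Q_{k+1}$ matter. Since $a_{k-1}a_{k+1}=-a_k^2$, their ratio is
\[
\frac{Q_{k+1}}{Q_{k-1}}=-\mu(z)\mu(z'),\qquad\mu(z)=a_k\frac{1-z/a_{k-1}}{z-a_{k+1}}.
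\]
Consequently
\begin{equation}\label{eq:divided}
\sum_{j\text{ odd}}Q_j=Q_{k-1}\bigl[1+o(1)-(1+o(1))\mu(z)\mu(z')\bigr].
\end{equation}
We have $|\mu(z)|\asymp r_k(1+|z|/r_{k-1})/(|z|+r_{k+1})$. It follows that $|\mu|\lesssim e^{-L/2}$ on $S_{k-1}$, that $|\mu|\gtrsim e^{L/2}$ on $S_{k+1}$, and that $e^{-L/2}\lesssim|\mu|\lesssim e^{L/2}$ on $S_k$. It also follows that
\begin{equation}\label{eq:mu}
e^{-2L/3}\le|\mu(z)|\le e^{2L/3}\ \Longrightarrow\ r_{k+1}e^{L/6}\le|z|\le r_{k-1}e^{-L/6}\ \Longrightarrow\ \mu(z)=(1+o(1))\frac{a_k}z.
\end{equation}

Take $z=z'$. The bracket in \eqref{eq:divided} has modulus comparable to $1+|\mu(z)|^2$. This is clear unless $1/2\le|\mu(z)|\le2$, and in that range it follows from \eqref{eq:mu} and $|a_k^2-z^2|\asymp(r_k+|z|)^2$. Therefore $|f_1'|\asymp|Q_{k-1}|+|Q_{k+1}|$, which gives \eqref{eq:derivative}.

If injectivity fails, there are $z\ne z'$ with $f_1(z)=f_1(z')$ and $|f_2(z)-f_2(z')|<1/2$. Let $z\in S_j$ and $z'\in S_{j'}$. By \eqref{eq:staircase} and $|e_j|<2$, we have $|j-j'|\le1$. So both points lie in $S$ for some even $k$, and \eqref{eq:divided} gives $\mu(z)\mu(z')=1+o(1)$. This prevents them from both lying in $S_{k-1}$ or both in $S_{k+1}$, so one of them lies in $S_k$. Then \eqref{eq:mu} applies to both, and $zz'=(1+o(1))a_k^2$. Hence
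\[
e_k(z)+e_k(z')=\frac{2(a_k^2-zz')}{(a_k-z)(a_k-z')}=o(1).
\]
We conclude that $|f_2(z)-f_2(z')|=2|e_k(z)|+o(1)\ge1-o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal} for $n\ge2$]
Put $\lambda=(1-\alpha)/2$, and take $r_1=1/100$ and $\sigma_1$ large. Define the sequences by \eqref{eq:sigma} and
\[
L_k=L_{k+1}=\lambda\vartheta(\sigma_k),\qquad k\text{ odd}.
\]
Since $\vartheta(s)\ge s$, all $L_k$ are large, and $k\lesssim L_k\le\lambda\vartheta(\sigma_k)$. Moreover,
\begin{equation}\label{eq:two-steps}
\sigma_{k+2}-\sigma_k\ge\log(2+\vartheta(\sigma_k)),\qquad k\text{ odd}.
\end{equation}
By \eqref{eq:staircase}, $\re f_j\ge-2$. Hence, by Lemma~\ref{lem:embedding},
\[
\Phi(z,t)=\left(\frac1{f_1(z)+5},\ \frac1{f_2(z)+t/4+5}\right)
\]
maps $Z\times\D$ biholomorphically onto a bounded domain $\Omega\subset\C^2$. The formula $u(\Phi(z,t))=\max\{-G(z),|t|-1\}$ defines a continuous negative plurisubharmonic exhaustion function on $\Omega$.

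Let $z\in Z_k$ and $d=\min\{\delta_Z(z)/|z|,1-|t|\}$. Consider the bidisc centered at $(z,t)$ with radii $d|z|/2$ and $d/2$. On it $|f_j|\lesssim k$ and $|zf_2'|\lesssim1$, while $|zf_1'|\gtrsim e^{-L_k}$ by \eqref{eq:derivative}. So, in the coordinates $(\log z,t)$, the inverse of the differential of $\Phi$ has norm $\lesssim k^2e^{L_k}\lesssim e^{2L_k}$. Pulling back a shortest segment from $\Phi(z,t)$ to the boundary of the image of the bidisc, we find that $\delta_\Omega\gtrsim de^{-2L_k}$ at $\Phi(z,t)$. Thus
\[
\log\frac1{\delta_\Omega}\le(1-\alpha)\vartheta(\sigma_k)+\log\frac1d+C\le\max\left\{\vartheta(\sigma_k),\frac1\alpha\log\frac1d\right\}+C.
\]
By \eqref{eq:concave} and the bound $\eta(t)\le\alpha t$,
\[
\eta\left(\log\frac1{\delta_\Omega}\right)\le\max\left\{\sigma_k,\log\frac1d\right\}+C.
\]
On the other hand, $-u\lesssim\min\{e^{-\sigma_k},d\}$ by \eqref{eq:Green-decay}. This is \eqref{eq:assumption}. For $|z|\ge10r_1$, the same reasoning gives $-u\lesssim d\lesssim\delta_\Omega$, so \eqref{eq:assumption} holds there too.

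For even $k$ let $p_k=\Phi(ia_k,0)$. The Bergman metric of $Z\times\D$ is the product metric, so $d_{B,\Omega}(\Phi(1/2,0),p_k)\lesssim k$ by Lemma~\ref{lem:Zalcman}. By \eqref{eq:derivative}, $|\det\Phi'(ia_k,0)|\lesssim e^{-L_k}/r_k$. Therefore
\[
\delta_\Omega(p_k)^{-4}\gtrsim K_\Omega(p_k)=\frac{K_Z(ia_k)}{\pi|\det\Phi'(ia_k,0)|^2}\gtrsim e^{2L_k}.
\]
Since $L_k=\lambda\vartheta(\sigma_{k-1})$, it follows from \eqref{eq:concave} that $\eta(\log(1/\delta_\Omega(p_k)))\ge\lambda\sigma_{k-1}/4$ for large $k$. By \eqref{eq:two-steps} and Lemma~\ref{lem:counting}, $N_\vartheta(\lambda\sigma_{k-1}/4)\gtrsim k$. This settles the case $n=2$.

For $n>2$, take $\Omega\times\D^{n-2}$, the points $(p_k,0)$, and the maximum of $u$ and the functions $|t_j|-1$, where $t_j$ are the new coordinates.
\end{proof}

\section{An upper bound on a smooth pseudoconvex domain}

We now construct a chain of analytic discs. The boundary circle of the $k$-th disc lies at distance about
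\[
\varepsilon_k=1/k!
\]
from the boundary of the domain. The disc passes through a well of width about $e^{-k}$, in which this distance is about $k\varepsilon_k=\varepsilon_{k-1}$, and there it meets the preceding disc. The domain is very thin in the directions transversal to the chain. This will allow us to determine the size of the kernel near each boundary circle.

Write $z=(x,y,w,z')\in\C^3\times\C^{n-3}$, and put $\xi=1/x$ and $\upsilon=1/y$. We shall use the following fact: if $F$ is a Schwartz function on $\C$ that vanishes near the origin, then $|x|^{-l}F(1/x)$ extends to a function in $C_0^\infty(\C)$ for every $l$.

Fix a smooth radial subharmonic function $p$ on $\C$ with $p=0$ for $|\xi|\le1/2$ and $p=\log|\xi|$ for $|\xi|\ge2$. For $j,k\ge10$, put
\[
p_j(\xi)=p\bigl(e^j(\xi-j+1)\bigr)-j,\qquad P_k=\sum_{j\ge k}\varepsilon_jp_j.
\]
Then $-j\le p_j(\xi)\le\log^+|\xi-j+1|$, and
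\begin{equation}\label{eq:wells}
p_j(\xi)=\begin{cases}-j,&|\xi-j+1|\le e^{-j}/2,\\ \log|\xi-j+1|,&|\xi-j+1|\ge2e^{-j}.\end{cases}
\end{equation}
Since $\varepsilon_je^{lj}\to0$ for every $l$, the function $\Delta P_{10}$ is of Schwartz class.

Let $T_a=\{\re\xi\ge10-a,\ |\im\xi|\le a\}$. Choose smooth functions $\chi,\chi_1:\C\to[0,1]$ with bounded derivatives of all orders, such that $\chi=1$ on $T_3$ and $\chi=0$ off $T_4$, while $\chi_1=1$ on $T_8\setminus T_3$ and $\chi_1=0$ off $T_9\setminus T_2$. Put
\[
g(\xi)=\chi(\xi)e^{-\xi}\sin\pi\xi.
\]
Given $A>0$, let $\phi\in C^\infty(\C)$ be a logarithmic potential such that
\begin{equation}\label{eq:phi}
\Delta_\xi\bigl[\phi(1/\xi)\bigr]=\Delta P_{10}+A\chi_1e^{-\re\xi}.
\end{equation}
It exists and is bounded below, because the corresponding density in the variable $x$ is nonnegative and belongs to $C_0^\infty(\C)$. Define smooth functions
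\[
\rho_0(z)=\re w+|g(1/x)g(1/y)|^2+\phi(x)+\phi(y)+|z'|^2
\]
on $\C^n$ and
\[
\lambda_k(x)=p(1/x-k-5i)+\log|kx|
\]
on $\C$. From $p\ge\log^+|\cdot|$ we get $\lambda_k\ge\log(k/(k+6))\ge-1$ for $k\ge10$.

\begin{lemma}\label{lem:psh}
If $A$ is large, then $\rho_0$ is plurisubharmonic on $\C^n$. So are $\rho_0-\varepsilon_k\lambda_k(x)$ and $\rho_0-\varepsilon_k\lambda_k(y)$ for all large $k$.
\end{lemma}

\begin{proof}
By continuity it suffices to work where $xy\ne0$, in the coordinates $(\xi,\upsilon)$. Put $H=g(\xi)g(\upsilon)$ and $a=|g_{\bar\xi}|+|g_{\xi\bar\xi}|\lesssim\chi_1e^{-\re\xi}$. For a vector $(X,Y)$, write $B=H_\xi X+H_\upsilon Y$. The Levi form of $|H|^2$ at $(X,Y)$ is at least
\[
|B|^2-2|H|\,\bigl|H_{\xi\bar\xi}|X|^2+H_{\upsilon\bar\upsilon}|Y|^2+H_{\upsilon\bar\xi}Y\bar X+H_{\xi\bar\upsilon}X\bar Y\bigr|.
\]
The function $g$ and its derivatives are bounded. Hence $|HH_{\xi\bar\xi}|\lesssim a(\xi)$, and
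\[
|HH_{\upsilon\bar\xi}Y\bar X|=|g(\upsilon)g_{\bar\xi}(\xi)X|\,|H_\upsilon Y|\lesssim a(\xi)|X|\bigl(|B|+|X|\bigr).
\]
The other two terms are symmetric to these. Absorbing the terms that contain $|B|$, we see that the Levi form of $|H|^2$ is at least $-C(a(\xi)|X|^2+a(\upsilon)|Y|^2)$. By \eqref{eq:phi}, for large $A$ the Levi form of $\rho_0$ is at least
\[
\chi_1(\xi)e^{-\re\xi}|X|^2+\chi_1(\upsilon)e^{-\re\upsilon}|Y|^2.
\]
The Laplacian of $\lambda_k$ in the variable $\xi$ is uniformly bounded and supported in $\{|\xi-k-5i|\le2\}$, where $\chi_1=1$. Since $\varepsilon_k=o(e^{-k})$, the second assertion follows.
\end{proof}

Fix such an $A$. From now on $k\ge k_0$, where $k_0$ is large. By \eqref{eq:wells} and \eqref{eq:phi}, there is a holomorphic function $h_k$ on $\{|\xi-k|<15/8\}$ with
\[
\phi(1/\xi)=P_k(\xi)+\re h_k(\xi).
\]
Put $\omega_k=e^{2k}\sqrt{\varepsilon_k}$ and $b_k=(\log2)\sum_{j\ge k}\varepsilon_j$. Let $c_k\in\C$ have real part $-b_k$; its imaginary part will be chosen below. For $|\zeta|\le7/4$ and $|s|,|t|,|\zeta'|\le1$, define
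\[
\Phi_k(\zeta,s,t,\zeta')=\left(\frac1\xi,\ \frac1\upsilon,\ c_k+\varepsilon_kt-h_k(\xi)-h_k(\upsilon),\ \sqrt{\varepsilon_k}\,\zeta'\right),
\]
where
\[
(\xi,\upsilon)=\begin{cases}(k+\zeta,\ k+\omega_ks),&k\text{ odd},\\(k+\omega_ks,\ k+\zeta),&k\text{ even}.\end{cases}
\]
This map is holomorphic and injective, and
\begin{equation}\label{eq:pullback}
\begin{split}
\rho_0\circ\Phi_k={}&-b_k+\varepsilon_k\re t+P_k(k+\zeta)+P_k(k+\omega_ks)\\
&+|g(k+\zeta)g(k+\omega_ks)|^2+\varepsilon_k|\zeta'|^2.
\end{split}
\end{equation}
Our discs are $F_k(\zeta)=\Phi_k(\zeta,0,0,0)$, $|\zeta|\le7/4$.

\begin{lemma}\label{lem:discs}
The imaginary parts of the $c_k$ can be chosen so that $F_k(1)=F_{k+1}(-1)$ for all $k\ge k_0$. The images of the maps $\Phi_k$ then converge to a point. Moreover,
\begin{equation}\label{eq:depth}
\varepsilon_k/2\le-\rho_0\circ F_k\lesssim k\varepsilon_k.
\end{equation}
\end{lemma}

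\begin{proof}
Since $g(k)=0$, we have $\rho_0\circ F_k=-b_k+P_k(k+\zeta)+P_k(k)$. The points $F_k(1)$ and $F_{k+1}(-1)$ have the same coordinates $x,y,z'$. The values of $\rho_0$ at these points differ by
\[
-b_k+b_{k+1}+\varepsilon_k\bigl(p_k(k+1)+p_k(k)\bigr)=-\varepsilon_k\log2+\varepsilon_k\log2=0.
\]
So their $w$-coordinates have the same real part, and we choose $\im c_{k+1}$ to match the imaginary parts.

On its disc of definition, $\re h_k=\phi(1/\xi)-P_k(\xi)$ has oscillation $O(k^{-2})$. By the Borel--Carath\'eodory inequality, $h_k$ has oscillation $O(k^{-2})$ on $\{|\xi-k|\le7/4\}$. Hence the image of $\Phi_k$ has diameter $O(k^{-2})$. Since consecutive images intersect, they converge to a point.

Finally, \eqref{eq:wells} and the identity $(k+1)\varepsilon_{k+1}=\varepsilon_k$ give $P_k(k)=-(1+o(1))\varepsilon_k$. Also $b_k=(\log2+o(1))\varepsilon_k$, and
\[
-Ck\varepsilon_k\le P_k(k+\zeta)\le\bigl(\log(11/4)+o(1)\bigr)\varepsilon_k.
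\]
As $1+\log2-\log(11/4)>2/3$, we obtain \eqref{eq:depth}.
\end{proof}

Choose $R$ so that the ball $B(0,R-1)$ contains the images of all $\Phi_k$. Let $\Theta$ be a smooth convex nondecreasing function that vanishes on $[0,R^2]$ and is not identically zero. By Sard's theorem, the plurisubharmonic exhaustion function $\rho_0(z)+\Theta(|z|^2)$ of $\C^n$ has a regular value $c\in(0,1)$. After a translation in $w$, we see that $0$ is a regular value of
\[
\rho(z)=\rho_0(z)+\Theta\bigl(|z+(0,0,c,0)|^2\bigr).
\]
Note that $\rho=\rho_0$ on $B(0,R-1)$. Let $\Omega$ be the component of $\{\rho<0\}$ that contains the chain of discs. It is a bounded domain with the smooth plurisubharmonic defining function $\rho$. In particular, $-\rho\asymp\delta_\Omega$.

\begin{lemma}\label{lem:bounded}
The sets $F_k(\{|\zeta|\le3/2\})$ have uniformly bounded Bergman diameter in $\Omega$.
\end{lemma}

\begin{proof}
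For small $\kappa>0$, let
\[
U=\{5/4<|\zeta|<7/4,\ |s|<\kappa,\ |t|<\kappa,\ |\zeta'|<\kappa\}.
\]
On $\overline U$ the point $k+\zeta$ has distance at least $1/4$ from the integers, and $\omega_k=o(e^{-k})$. By \eqref{eq:wells}, the following limits therefore hold in $C^2(\overline U)$:
\[
\frac{P_k(k+\zeta)}{\varepsilon_k}\to\log|\zeta+1|,\qquad\frac{P_k(k+\omega_ks)}{\varepsilon_k}\to-1.
\]
In the same sense,
\[
\frac{g(k+\zeta)g(k+\omega_ks)}{\sqrt{\varepsilon_k}}=e^{-\zeta-\omega_ks}\sin(\pi\zeta)\frac{\sin(\pi\omega_ks)}{\omega_k}\to\pi se^{-\zeta}\sin\pi\zeta.
\]
By \eqref{eq:pullback}, $\varepsilon_k^{-1}\rho\circ\Phi_k$ converges in $C^2(\overline U)$ to
\[
\rho_\infty=\re t+\log|\zeta+1|-1-\log2+|\pi se^{-\zeta}\sin\pi\zeta|^2+|\zeta'|^2.
\]
Fix $\kappa$ so small that $\rho_\infty\le-1/2$ on $\overline U$. For large $k$, the connected set $\Phi_k(U)$ lies in $\{\rho<0\}$ and meets the $k$-th disc, so it lies in $\Omega$.

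Regard $\lambda_k$ as a function of $x$ for odd $k$ and of $y$ for even $k$, and put
\[
\psi_k=e^{\rho/\varepsilon_k}+e^{\rho/\varepsilon_k-\lambda_k}.
\]
By Lemma~\ref{lem:psh}, $\psi_k$ is plurisubharmonic, and $0\le\psi_k\le1+e$ on $\Omega$. In $C^2(\overline U)$ we have $\lambda_k\circ\Phi_k\to\lambda_\infty=\log|\zeta-5i|$, so that $\psi_k\circ\Phi_k\to e^{\rho_\infty}+e^{\rho_\infty-\lambda_\infty}$. The Levi form of the limit is a combination, with positive coefficients, of
\[
|\partial\rho_\infty|^2,\qquad|\partial\rho_\infty-\partial\lambda_\infty|^2,\qquad\bigl|\mathrm d(se^{-\zeta}\sin\pi\zeta)\bigr|^2,\qquad|\mathrm d\zeta'|^2.
\]
A null vector is annihilated by $\partial\lambda_\infty$, hence by $\mathrm d\zeta$. It is then annihilated by $\mathrm ds$, since $\sin\pi\zeta\ne0$ on $\overline U$. It is also annihilated by $\mathrm d\zeta'$, and finally by $\mathrm dt$ because of the first term. Thus the limit is strictly plurisubharmonic on $\overline U$.

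For large $k$, Lemma~\ref{lem:kernel} therefore applies to $\Phi_k$ and a fixed multiple of $\psi_k$, with constants independent of $k$. Since
\[
|\det\Phi_k'|=\omega_k\varepsilon_k^{(n-1)/2}|\xi\upsilon|^{-2}\asymp\omega_k\varepsilon_k^{(n-1)/2}k^{-4},
\]
the function $K_\Omega\circ F_k$ varies by at most a fixed factor on $\{1.35\le|\zeta|\le1.65\}$. Lemma~\ref{lem:diameter}, with $R_1=0$ and $R_2=3/2$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Lemma~\ref{lem:discs}, the arcs $F_k([-1,1])$, $k\ge k_0$, join to form a curve in $\Omega$ that converges to a boundary point. For $z$ on the $k$-th arc, \eqref{eq:depth} and Stirling's formula give $\log(1/\delta_\Omega(z))\asymp k\log k$. Lemma~\ref{lem:bounded} and the triangle inequality give
\[
d_{B,\Omega}(z_0,z)\lesssim k\asymp\frac{\log(1/\delta_\Omega(z))}{\log\log(1/\delta_\Omega(z))}.
\]
The reverse inequality is B\l ocki's estimate \eqref{eq:Blocki}.
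\end{proof}

\end{document}
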